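\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\clue}{\mathsf{clue}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\tg}{\mathsf{t}}
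\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Sparse reconstruction in critical FK percolation:\\ a phase transition at $q=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reveal each edge of critical FK$(q)$ percolation in a square of size $n$ independently, with a small probability $\delta$. Does this give a non-vanishing amount of information about the left-right crossing? For Bernoulli percolation it does not, by noise sensitivity. We answer the question for all $1<q\le4$, and the answer changes at $q=2$.

For $q<2$, even a small constant density gives only polynomially small information. For $q>2$, a polynomially small density suffices, and we find the threshold exponent. Moreover, crossings are not noise sensitive for $q>2$: under heat-bath dynamics they stay correlated for a polynomially long time. The marginal case $q=2$ follows from an inequality valid for the FK-Ising model on every planar graph, with arbitrary couplings: the fraction of the variance of a crossing event that is revealed is at most $2\delta$.
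\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{s.intro}

Let $\omega$ be a random element of $\{0,1\}^E$, with possibly dependent coordinates, and let $f$ be a function of $\omega$. We measure what a set of coordinates says about $f$ as in \cite{GPS,GP1}.

\begin{definition}[Clue]
For $U\subseteq E$, let $\clue(f\,|\,U):=\Var(\E[f\,|\,\omega_U])/\Var(f)$, with the value $0$ if $f$ is constant.
\end{definition}

\begin{definition}[Samples]
A \emph{$\delta$-sample} is a random set $\cU\subseteq E$, independent of $\omega$, that contains the elements of $E$ independently, each with probability at most $\delta$. We write $\cB^\delta$ if all these probabilities equal $\delta$.
\end{definition}

There is \emph{sparse reconstruction} for a sequence $f_n$ if sets of vanishing density can have non-vanishing clue. Galicza and Pete \cite{GP1} proved for iid bits that $\E[\clue(f\,|\,\cU)]\le\delta$ for every $f$ and every independent random set with marginals at most $\delta$. They deduced that crossings in critical planar percolation admit no sparse reconstruction, answering a question of Benjamini. They also proposed such small clue theorems as a first step towards noise sensitivity for dependent measures, where the Fourier methods of \cite{BKS,SS,GPS} are unavailable.

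The link is that $\E[\clue(f\,|\,\cB^\delta)]$ is the correlation between $f(\omega)$ and $f(\omega')$, where $\omega'$ is obtained by jointly resampling the bits outside $\cB^\delta$. For iid bits, this correlation tends to $0$ for one $\delta\in(0,1)$ if and only if it does so for all of them, and this is noise sensitivity.

For dependent measures there has been progress at high temperature: see \cite{GP2} for small clue theorems, and \cite{TV} for the noise sensitivity of Ising crossings. At criticality, \cite{GP2} shows that the Ising magnetization can be reconstructed. We are not aware of earlier results on either question for crossing events in a critical dependent model. Here we treat the basic family of such models.

The FK$(q)$, or random-cluster, measure on a finite graph with edge weights $v_e>0$ is
\begin{equation}\label{e.FK}
\p[\omega]\ \propto\ q^{k(\omega)}\prod_e v_e^{\omega_e},
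\end{equation}
where $k(\omega)$ is the number of clusters. On $\Z^2$ the critical weight is $v_e=\sqrt q$, and the phase transition is continuous for $1\le q\le4$ \cite{DST}. We take the critical measure on the box $\La_n=[-n,n]^2$, with the left side contracted to a vertex $\ts$, the right side contracted to a vertex $\tg$, and the top and bottom free. Let $\LR_n$ be the indicator of $\ts\leftrightarrow\tg$. Set
\[
\kappa:=\frac{4\pi}{\arccos(-\sqrt q/2)},\qquad \iota:=\frac{3\kappa}{8}-1 .
\]
As $q$ increases from $1$ to $4$, the exponent $\iota$ decreases from $5/4$ to $1/2$, and it equals $1$ at $q=2$. Throughout, $c$ and $C$ are positive constants that depend only on $q$ and may change from line to line, and $n$ is assumed to be large.

\begin{thm}[Phase transition for sparse reconstruction]\label{t.main}
Let $\mathsf c_n(\delta):=\E[\clue(\LR_n\,|\,\cB^\delta)]$.
\begin{enumerate}
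\item If $1<q<2$, then there are $\delta_0,\gamma>0$ such that $\mathsf c_n(\delta)\le n^{-\gamma}$ for all $\delta\le\delta_0$.
\item If $q=2$, then $c\min\{\delta,1/\log n\}\le \mathsf c_n(\delta)\le2\delta$ for all $\delta$.
\item If $2<q\le4$, then, for every $\eps>0$,
\[
\lim_n \mathsf c_n(\delta_n)=0\ \text{ if }\delta_n\le n^{-(2-2\iota)-\eps},\qquad
\liminf_n \mathsf c_n(\delta_n)\ge c\ \text{ if }\delta_n\ge n^{-(2-2\iota)+\eps}.
\]
A clue of at least $c$ is also given by a deterministic sublattice of $O(n^{2\iota+\eps})$ edges.
\end{enumerate}
In particular, $\LR_n$ admits sparse reconstruction from iid samples if and only if $q>2$.
\end{thm}

For example, the threshold density is $n^{-2/5+o(1)}$ for $q=3$ and $n^{-1+o(1)}$ for $q=4$. Part~1 is a noise sensitivity theorem: the crossing is forgotten even though a positive fraction of the edges is kept. Part~3 says that the answer to Benjamini's question is reversed for $q>2$.

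For every $q<4$ the expected number of pivotal edges grows polynomially \cite{DMT}, and simulations show a fast initial decorrelation of connectivity observables \cite{DGS}. One might therefore expect noise sensitivity in this whole range. This is false, also for the usual heat-bath dynamics $(\omega(t))_{t\ge0}$, in which each edge is resampled at rate $1$ from its conditional law given the others.

\begin{thm}[No noise sensitivity for $q>2$]\label{t.dyn}
Start the heat-bath dynamics from stationarity. If $2<q\le4$ and $\eps>0$, then
\[
\Cov\big(\LR_n(\omega(0)),\LR_n(\omega(t))\big)\ge c\qquad\text{for all }t\le n^{2-2\iota-\eps}.
\]
If $q=2$, then this covariance is at least $c/\log n$ for all $t\le c$.
\end{thm}

The upper bound at $q=2$ needs neither the square lattice nor criticality.

\begin{thm}[Small clue theorem for FK-Ising on planar graphs]\label{t.ising}
Let $q=2$. Let $G$ be any finite plane graph with any positive edge weights, let $\ts,\tg$ be two vertices on a common face, and let $f$ be the indicator of $\ts\leftrightarrow\tg$. Then
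\begin{equation}\label{e.level1}
\sum_{e}\clue(f\,|\,\{e\})\le 1+\E[f]\le2,
\end{equation}
and every $\delta$-sample $\cU$ satisfies $\E[\clue(f\,|\,\cU)]\le 2\delta-\delta^2$.
\end{thm}

For product measures, the sum in \eqref{e.level1} is at most $1$ by Bessel's inequality. Here the reason is geometric. We build Chelkak's s-embedding \cite{Ch} out of Smirnov's fermionic observable \cite{Sm}. Each edge becomes a quadrilateral, and we show that its squared influence is bounded by the area of this quadrilateral. The areas sum to an explicit constant.

For $q\ne2$ we work with the \emph{mixing rate} of Duminil-Copin and Manolescu \cite{DM},
\[
\Delta(R):=\phi^{1}_{\La_R}[\omega_e]-\phi^{0}_{\La_R}[\omega_e].
\]
Here $e$ is an edge at the origin, and $\phi^1$, $\phi^0$ are the critical wired and free measures. Let
\[
\chi(n):=\sum_{\ell=1}^n\ell\,\Delta(\ell)^2,
\]
which plays the role of the specific heat.

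\begin{thm}[Clue via the mixing rate]\label{t.Delta}
Let $1<q\le4$.
\begin{enumerate}
\item For every $\eps>0$ there are $c_\eps,C_\eps>0$ with the following property. If $1\le h\le n/4$ and $\delta\max_{r\le h}r^{2+\eps}\Delta(r)^2\le c_\eps$, then every $\delta$-sample satisfies
\[
\E[\clue(\LR_n\,|\,\cU)]\le C_\eps\,\delta\, n^2h^{\eps}\Delta(h)^2+Ch/n .
\]
\item For every $\delta$, we have $\displaystyle \mathsf c_n(\delta)\ge c\,\frac{\delta\, n^2\Delta(n)^2}{1+\delta\chi(n)}$.
\end{enumerate}
\end{thm}

The difficulty in part~1 is that conditioning on a sample produces an FK model on a random graph, to which the known critical estimates do not apply. We control the second moments of the influences in this model by an induction on scales.

To pass to exponents we use that, for every $\eps>0$, there is a $C_\eps$ such that
\begin{equation}\label{e.exponent}
C_\eps^{-1}(r/R)^{\iota+\eps}\le\Delta(R)/\Delta(r)\le C_\eps(r/R)^{\iota-\eps},\qquad 1\le r\le R .
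\end{equation}
The value of $\iota$ was predicted in \cite{DM}, and derived in \cite{LWZ} assuming conformal invariance. The scale-to-scale exponent is established in the recent preprints \cite{MT} for $1<q<4$ and \cite{CDH} for $q=4$. The uniform version \eqref{e.exponent} then follows from quasi-multiplicativity \cite[Theorem 1.6(ii)]{DM}. For $q=2$ one has $\Delta(R)\asymp1/R$ \cite{HS}. Theorems~\ref{t.ising} and~\ref{t.Delta} do not use \eqref{e.exponent}.

The threshold $q=2$ agrees with the Harris criterion \cite{Ha}; Nahum and Jacobsen \cite{NJ} give a non-rigorous renormalization group analysis of the related problem of weak measurements of critical spin models. That influences in FK percolation are not governed by pivotality was observed in \cite{DGP}.

We stress what is not proved. Our upper bounds concern independent samples, and not arbitrary sparse sets as in \cite{GP1}. For $q<2$ we obtain noise sensitivity only when the noise is strong enough, and for $q=2$ we do not decide it. See Section~\ref{s.open}.

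\section{Clue and influences in FK percolation}\label{s.prelim}

\subsection{Revealing a sample}

We use two basic properties of \eqref{e.FK} for $q\ge1$; see \cite{Gr}. First, conditioning on the states of some edges gives the FK measure on the minor in which the open ones are contracted and the closed ones are deleted. Second, this conditional law is stochastically increasing in those states, and identifying vertices also increases the law. We call the second property \emph{monotonicity}.

For a sample $\cU$ and $S\subseteq E$, let $Y_S:=(\cU\cap S,\omega_{\cU\cap S})$ be the observations in $S$, and let $Y:=Y_E$. Then
\[
\E[\clue(f\,|\,\cU)]=\Var(\E[f\,|\,Y])/\Var(f).
\]
For an increasing $f$ and $K\subseteq E$, the \emph{influence of $K$ given the sample} is the random variable
\[
\Inf(K):=\E[f\,|\,Y_{E\setminus K},\ \omega_K\equiv1]-\E[f\,|\,Y_{E\setminus K},\ \omega_K\equiv0].
\]
Both terms are well-defined functions of $Y_{E\setminus K}$, since all configurations have positive probability. By monotonicity, $0\le\Inf(K)\le\Inf(K')$ whenever $K\subseteq K'$.

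We will reveal samples gradually, as in the localization schemes of \cite{CE}. Let $\cU$ be a $\delta$-sample with $\delta<1$, and let $S\subseteq E$. Give each $e\in S$ an independent exponential clock of rate $\lambda_e:=-\log(1-\p[e\in\cU])$. For $t\in[0,1]$, let $\cU_t$ consist of $\cU\setminus S$ and of the edges whose clocks have rung by time $t$. Each $\cU_t$ is a $\delta$-sample, and $\cU_1$ has the law of $\cU$.

Write $\E_t$ and $\Var_t$ for conditioning on $(\cU_t,\omega_{\cU_t})$. When $e$ rings, the martingale $\E_t f$ jumps to $\E_t[f\,|\,\omega_e]$. Therefore
\begin{equation}\label{e.reveal}
\frac{d}{dt}\,\E\big[(\E_tf)^2\big]=\sum_{e\in S}\lambda_e\,\E\big[\Var_t(\E_t[f\,|\,\omega_e])\big].
\end{equation}
The variance on the right is at most $\Inf(e)^2/4$, computed with the sample $\cU_t$. If $\delta\le1/2$, then $\lambda_e\le2\delta$, and integration gives
\begin{equation}\label{e.varinf}
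\E\Big[\big(\E[f\,|\,Y]-\E[f\,|\,Y_{E\setminus S}]\big)^2\Big]\le\delta\sum_{e\in S}\ \sup_{t\in[0,1]}\E\big[\Inf(e)^2\big],
\end{equation}
again with $\Inf(e)$ computed with $\cU_t$.

\subsection{Background on the mixing rate}

Let $1<q\le4$. We write $\La_R(x):=x+\La_R$, and use the same symbol for a box and its edge set. Let $\phi^\xi_{\La_R}$ be the critical measure with boundary condition $\xi$. The function $\Delta$ is positive and non-increasing. We use the following results of \cite{DM}. They are stated there with a two-scale quantity $\Delta(r,R)$, which is of order $\Delta(R)/\Delta(r)$ by their Theorem 1.6(ii).

\begin{itemize}
\item[(D)] For $r\le R$, we have $\Delta(R)\ge c(r/R)^2\Delta(r)$.
\item[(M)] There is an integer $L_0\ge2$ such that, for $R\ge L_0r$, all boundary conditions $\xi,\xi'$, and every event $A$ depending on $\La_r$,
\[
\phi^\xi_{\La_R}[A]\le\big(1+C\Delta(R)/\Delta(r)\big)\,\phi^{\xi'}_{\La_R}[A].
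\]
\item[(P)] Let $A_4(r,R)$ be the event that the configuration on $\La_R\setminus\La_r$ has two distinct clusters meeting both $\partial\La_r$ and $\partial\La_R$. For every $\xi$,
\[
\phi^\xi_{\La_R}[A_4(r,R)]\le C(r/R)^c\,\Delta(R)/\Delta(r).
\]
\end{itemize}
Here (D) is \cite[Proposition 1.8]{DM}, and (M) is \cite[Theorem 1.6(v)]{DM} combined with monotonicity. Property (P) is \cite[Theorem 1.6(iv)]{DM} combined with (M) and the quasi-multiplicativity of four-arm probabilities. We also use the RSW estimates of \cite{DST}, and in Section~\ref{s.lower} two further results of \cite{DM} that are stated there.

\section{No sparse reconstruction for FK-Ising on planar graphs}\label{s.ising}

In this section $q=2$, and we prove Theorem~\ref{t.ising}. We may assume that $G$ is connected and $\ts\ne\tg$. Let $M:=\E[f]$, and define angles in $(0,\pi/2)$ by
\[
\tan\theta_e=\frac{v_e(2+v_e)}{2(1+v_e)},\qquad \Theta=2\arctan M .
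\]

\begin{proposition}[Area inequality]\label{p.area}
We have $\displaystyle\sum_e\sin(2\theta_e)\Big(\frac{\partial\Theta}{\partial\theta_e}\Big)^2\le\sin(2\Theta)$.
\end{proposition}

\subsection{Loops, signs and the fermionic observable}

This subsection is a version of the constructions in \cite{Sm,Ch}. We include proofs, since the signs matter.

Add an edge $e_0$ from $\ts$ to $\tg$ across their common face, and view the resulting graph on the sphere. Under $\p$, the edge $e_0$ is always closed. A \emph{corner} $c$ is a pair of consecutive half-edges around a vertex $x_c$. It lies in a face $u_c$, and we orient it counterclockwise around $x_c$, from one edge to the next.

An edge $e=xy$ then has an incoming corner $i_1$ and an outgoing corner $o_1$ at $x$, and likewise $i_2,o_2$ at $y$. The corners $i_1,o_2$ lie in the face $u$ on the right of $\overrightarrow{xy}$, and $o_1,i_2$ lie in the face $u'$ on the left.

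A configuration links the corners into loops. It uses the transitions $i_1\to o_1$, $i_2\to o_2$ if $e$ is closed, and $i_1\to o_2$, $i_2\to o_1$ if $e$ is open. By Euler's formula, the number of loops is $\ell(\omega)=2k(\omega)+|\omega|-|V|$. Hence
\begin{equation}\label{e.loops}
\p[\omega]\ \propto\ \sqrt2^{\,\ell(\omega)}\prod_{e\ne e_0}(v_e/\sqrt2)^{\omega_e}.
\end{equation}

\begin{lemma}\label{l.signs}
One can give signs $\sgn(i,o)\in\{\pm1\}$ to the transitions so that the four signs at each edge have product $-1$, and the signs along each loop of each configuration have product $-1$.
\end{lemma}

\begin{proof}
The all-closed configuration has one loop around each vertex, and the all-open one has one loop in each face. Choose the signs of the closed transitions so that all vertex loops have sign $-1$. Then choose the signs of the open transitions to satisfy the condition at each edge. Negating both open signs at an edge changes the signs of the faces on its two sides. As the dual graph is connected, we can thus make all face loops but one have sign $-1$.

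Flipping an edge negates the product of all the signs used and changes $\ell$ by one. So $\prod_{\text{loops}}(-\text{sign})$ is the same for all configurations, and it equals $1$ for the all-closed one. In particular, the last face loop also has sign $-1$.

Fix $\omega$ and one of its clusters. Keep only the open edges of this cluster open. The loops are now those of $\omega$ that bound the cluster, together with vertex loops. Hence $\prod(-\text{sign})=1$ over the loops bounding any cluster, and similarly for any dual cluster. The loops of $\omega$ are the edges of a tree whose nodes are the primal and dual clusters. Removing leaves one at a time shows that each loop has sign $-1$.
\end{proof}

Let $a_1,a_2$ be the outgoing corners of $e_0$, and $b_1,b_2$ the incoming ones. For $a\in\{a_1,a_2\}$, define
\[
\psi_a(c):=\E\big[\mathbf 1\{c\text{ is on the loop through }a\}\,\sgn(a\to c)\big].
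\]
Here $\sgn(a\to c)$ is the product of the signs along the loop from $a$ to $c$, so that $\psi_a(a)=1$.

For $e\ne e_0$, let $O_e$ be the $2\times2$ matrix whose $(j,k)$ entry is $\sgn(i_k,o_j)\cos\theta_e$ if $j=k$, and $\sgn(i_k,o_j)\sin\theta_e$ otherwise. By Lemma~\ref{l.signs},
\begin{equation}\label{e.Oe}
O_e=D_e\,\Rot(\sigma_e\theta_e),
\end{equation}
where $D_e$ is diagonal with entries $\pm1$, $\sigma_e=\pm1$, and $\Rot(\theta)$ is the rotation by $\theta$.

\begin{lemma}\label{l.prop}
At each $e\ne e_0$, we have $(\psi_a(o_1),\psi_a(o_2))^T=O_e\,(\psi_a(i_1),\psi_a(i_2))^T$.
\end{lemma}

\begin{proof}
It suffices to check this for the joint contribution of two configurations that differ only at $e$. Removing the transitions at $e$ leaves two strands. If $a$ is on neither, the contribution is zero. Otherwise, say that $a$ is on the strand from $o$ to $i$, and that the other strand runs from $o'$ to $i'$.

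The state with $i\to o$, $i'\to o'$ closes the strands into two loops, and the other state closes them into one. By \eqref{e.loops}, their weights are proportional to $\sqrt2A$ and $B$. Here $(A,B)=(1,v_e/\sqrt2)$ if the first state is the closed one, and $(A,B)=(v_e/\sqrt2,1)$ otherwise.

After multiplying the four values of $\psi_a$ by suitable signs, we may assume that $\sgn(i',o)=-1$, and that the other three signs at $e$ and $\sgn(a\to i)$ equal $1$. The strand from $o'$ to $i'$ then has sign $-1$, by Lemma~\ref{l.signs}. With $H:=\sqrt2A+B$, the contributions at $(i,i',o,o')$ are $(H,-B,H,B)$.

The required identities are $H=\alpha H+\beta B$ and $B=\beta H-\alpha B$, where $(\alpha,\beta)$ is $(\cos\theta_e,\sin\theta_e)$ in the first case and $(\sin\theta_e,\cos\theta_e)$ in the second. They hold for the unit vector $(\alpha,\beta)=(H^2-B^2,2HB)/(H^2+B^2)$, whose slope is
\[
\frac{B(\sqrt2A+B)}{A(A+\sqrt2B)} .
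\]
This is indeed $\tan\theta_e$ in the first case and $\cot\theta_e$ in the second.
\end{proof}

We now look at $e_0$. The corners $a_1,a_2$ are on the same loop exactly when $\ts\leftrightarrow\tg$. In that case, opening $e_0$ would close the strand from $a_1$ to $b_2$ into a loop. So $\sgn(a_1\to a_2)$ equals the constant $\tau:=-\sgn(b_2,a_1)\sgn(b_2,a_2)$, and similarly $\sgn(a_2\to a_1)=-\tau$.

Let $\Psi(c):=(\psi_{a_1}(c),\psi_{a_2}(c))$. The matrix with rows $\Psi(a_1),\Psi(a_2)$ is
\[
N=\begin{pmatrix}1&-\tau M\\ \tau M&1\end{pmatrix}=\sqrt{1+M^2}\;\Rot(\tau\Theta/2).
\]
Since full loops have sign $-1$, the matrix with rows $\Psi(b_1),\Psi(b_2)$ is $D(N-2I)=-DN^T$, where $D=\mathrm{diag}(\sgn(b_j,a_j))$.

Normalize by setting $\Phi(c):=\Psi(c)N^{-1}\in\R^2$, and let $\Phi_e$ be the matrix with rows $\Phi(i_1),\Phi(i_2)$. For $e\ne e_0$, the matrix of outgoing values is $O_e\Phi_e$. At $e_0$ the matrix of outgoing values is $I$, and the matrix of incoming values is
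\begin{equation}\label{e.T}
\Phi_{e_0}=-D\,\Rot(-\tau\Theta).
\end{equation}

\subsection{Influences and areas}

\begin{proof}[Proof of Proposition~\ref{p.area}]
We first show that influences are determinants. Change the weight of one edge $e$, and mark the new quantities by primes. Compute $\sum_c\Phi(c)^T\Phi'(c)$ in two ways, grouping the corners by the edge they enter, or by the edge they leave. By orthogonality, the terms of all edges other than $e$ and $e_0$ agree. What remains is
\[
\Phi_{e_0}^T\Phi'_{e_0}-I=\Phi_e^T\,(O_e^TO_e'-I)\,\Phi'_e .
\]
Differentiate at $\theta_e'=\theta_e$, using \eqref{e.Oe}, \eqref{e.T}, and the identity $X^TJX=(\det X)J$ for $J=\Rot(\pi/2)$. This gives
\begin{equation}\label{e.det}
\sigma_e\det\Phi_e=-\tau\,\frac{\partial\Theta}{\partial\theta_e}.
\end{equation}

Next we construct the embedding. By \eqref{e.T}, the outgoing values at $e_0$ are also obtained from the incoming ones by a matrix of the form \eqref{e.Oe}, with $\theta_{e_0}:=\Theta$. View $\Phi(c)$ as a complex number $\zeta(c)$. By orthogonality, at every edge including $e_0$,
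\[
\zeta(i_1)^2+\zeta(i_2)^2=\zeta(o_1)^2+\zeta(o_2)^2 .
\]
The quadrilaterals $(x,u,y,u')$, one for each edge, tile the sphere, and their sides are the corners. Hence there is a complex function $\cS$ on vertices and faces with $\cS(x_c)-\cS(u_c)=\zeta(c)^2$ for all $c$. The signed areas of the images of these quadrilaterals sum to zero, since each side is traversed once in each direction.

Fix an edge, and drop the index $e$ from $\theta_e$ and $\sigma_e$. Write $\xi=\zeta(i_1)$, $\eta=\zeta(i_2)$, $P=\xi^2-\eta^2$ and $Q=2\xi\eta$. By \eqref{e.Oe}, the two diagonals are
\begin{align*}
d_1&=\cS(y)-\cS(x)=\zeta(o_2)^2-\xi^2=-\cos\theta\,(P\cos\theta-\sigma Q\sin\theta),\\
d_2&=\cS(u')-\cS(u)=\xi^2-\zeta(o_1)^2=\sin\theta\,(P\sin\theta+\sigma Q\cos\theta).
\end{align*}
Moreover, $\mathrm{Im}(\bar PQ)=2(|\xi|^2+|\eta|^2)\,\mathrm{Im}(\bar\xi\eta)=2\|\Phi_e\|^2\det\Phi_e$, where $\|\cdot\|$ is the Hilbert--Schmidt norm. So the signed area is
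\[
\tfrac12\,\mathrm{Im}(\bar d_1d_2)=-\tfrac12\,\sigma\sin\theta\cos\theta\;\mathrm{Im}(\bar PQ)=-\tfrac12\sin(2\theta)\,\|\Phi_e\|^2\,\sigma\det\Phi_e .
\]
For $e_0$ this has absolute value $\sin(2\Theta)$, because $\Phi_{e_0}$ is orthogonal. All the other areas have the same sign, by \eqref{e.det} and because $\partial\Theta/\partial\theta_e\ge0$ by the FKG inequality. We obtain
\[
\sum_{e\ne e_0}\tfrac12\sin(2\theta_e)\,\|\Phi_e\|^2\,\frac{\partial\Theta}{\partial\theta_e}=\sin(2\Theta).
\]
Finally, $\frac12\|\Phi_e\|^2\ge|\det\Phi_e|=\partial\Theta/\partial\theta_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ising}]
We have
\[
\frac{d\theta_e}{dv_e}=\frac{\cos\theta_e}{1+v_e},\qquad \frac{\partial M}{\partial v_e}=\frac{\Cov(f,\omega_e)}{v_e},\qquad \frac{d\Theta}{dM}=\frac2{1+M^2},\qquad \sin(2\Theta)=\frac{4M(1-M^2)}{(1+M^2)^2}.
\]
Thus Proposition~\ref{p.area} reads
\[
\sum_e\frac{(1+v_e)(2+v_e)}{v_e}\,\Cov(f,\omega_e)^2\le M(1-M^2)=(1+M)\Var(f).
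\]
The edge $e$ is open with probability at least $v_e/(2+v_e)$, and closed with probability at least $1/(1+v_e)$. So its coefficient above is at least $1/\Var(\omega_e)$. Since $\Var(\E[f\,|\,\omega_e])=\Cov(f,\omega_e)^2/\Var(\omega_e)$, we get \eqref{e.level1}.

Deleting or contracting edges keeps $\ts$ and $\tg$ on a common face, or identifies them. Hence \eqref{e.level1} also holds after any conditioning. Apply \eqref{e.reveal} with $S=E$, and let $V(t):=\E[\Var_t(f)]$. Then $-V'(t)\le-2\log(1-\delta)\,V(t)$. So $V(1)\ge(1-\delta)^2\Var(f)$, which is the second claim.
\end{proof}

\section{Small clue from the mixing rate}\label{s.upper}

In this section we prove part~1 of Theorem~\ref{t.Delta}.

\subsection{An induction on scales}\label{ss.induction}

We need a class of graphs that is closed under conditioning. An \emph{$R$-network} is a finite weighted graph obtained from the box $\La_R$, with critical weights, by attaching an arbitrary graph to $\partial\La_R$ and possibly identifying vertices of $\partial\La_R$. It comes with a function $f$, the indicator that two given vertices outside the interior of $\La_R$ are connected. We set
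\[
W:=\E[f\,|\,\omega_{\La_R}\equiv1]-\E[f\,|\,\omega_{\La_R}\equiv0].
\]
We start with the case where nothing is observed.

\begin{lemma}\label{l.pure}
In every $R$-network, and for all $r\le R$,
\[
\E[f\,|\,\omega_{\La_r}\equiv1]-\E[f\,|\,\omega_{\La_r}\equiv0]\le C\,\frac{\Delta(R)}{\Delta(r)}\,W .
\]
The same holds if $f$ is instead the state of an edge outside $\La_R$.
\end{lemma}

\begin{proof}
By (D), we may assume that $R\ge L_0r$. The function $g:=\E[f\,|\,\omega_{\La_R}]$ takes values in an interval of length $W$. It depends only on the partition of $\partial\La_R$ induced by $\omega_{\La_R}$.

Let $r_j:=2^jL_0r$, and let $m$ be the largest index with $r_m\le R$. Let $g_j(\omega)$ be the value of $g$ after all edges of $\La_{r_j}$ have been closed, and let $g_{-1}:=g$. Off the event $A_4(r_j,R)$, the edges of $\La_{r_j}$ do not affect the partition. Hence
\[
g=g_m+\sum_{j=0}^m(g_{j-1}-g_j),\qquad |g_{j-1}-g_j|\le W\,\mathbf 1_{A_4(r_j,R)} .
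\]

Let $\p^i:=\p[\,\cdot\,|\,\omega_{\La_r}\equiv i]$. By (M) and Bayes' rule, on the edges outside $\La_{r_j}$ the density of $\p^i$ with respect to $\p$ is $1+O(\Delta(r_j)/\Delta(r))$. For $j\ge1$, the function $g_{j-1}-g_j$ depends only on the edges outside $\La_{r_{j-1}}$. So (P) and (D) give
\[
\big|(\E^1-\E^0)[g_{j-1}-g_j]\big|\le C\,\frac{\Delta(r_j)}{\Delta(r)}\,W\,\Big(\frac{r_j}{R}\Big)^c\frac{\Delta(R)}{\Delta(r_j)} .
\]
The same bound holds for $j=0$, because $\p^i[A_4(r_0,R)]\le C\,\p[A_4(r_0,R)]$. Finally, $|(\E^1-\E^0)[g_m]|\le CW\Delta(r_m)/\Delta(r)$, and $\Delta(r_m)\le C\Delta(R)$. Summing these bounds proves the lemma.
\end{proof}

Fix $\delta\le1/2$. Let $\rho(R)$ be the smallest number such that
\[
\E[\Inf(e)^2]\le\rho(R)^2\,W^2
\]
for every $R$-network, every $\delta$-sample contained in $\La_R$, and every edge $e$ at the origin. Clearly $\rho(R)\le1$.

Suppose that a graph is an $r$-network around a vertex $x$, and consider a $\delta$-sample of all its edges. Conditioning on the observations outside $\La_r(x)$ gives another $r$-network. So, for every edge $e$ at $x$,
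\begin{equation}\label{e.local}
\E[\Inf(e)^2]\le\rho(r)^2\,\E\big[\Inf(\La_r(x))^2\big].
\end{equation}
In particular, $\rho$ is non-increasing. The key step is the following.

\begin{lemma}\label{l.step}
There is a constant $C_1$ such that, for all even $R\ge8L_0r$,
\[
\rho(R)\le C_1\Big(\frac{\Delta(R)}{\Delta(r)}+\sqrt\delta\,R\,\rho(r)\Big)\rho(r).
\]
\end{lemma}

\begin{proof}
Take an $R$-network and a $\delta$-sample contained in $\La_R$. Split the edges of $\La_R$ into
\[
K=\La_r,\qquad K'=\La_{4r}\setminus\La_r,\qquad S=\La_{R/2}\setminus\La_{4r},\qquad T=\La_R\setminus\La_{R/2}.
\]
By \eqref{e.local}, we have to bound the $L^2$-norm of $\Inf(K)$. Let $\p^i:=\p[\,\cdot\,|\,\omega_K\equiv i]$, and define the following functions of the observations:
\[
M^i:=\E^i[f\,|\,Y_{K'\cup S\cup T}],\qquad \widetilde M^i:=\E^i[f\,|\,Y_{K'\cup T}],\qquad N^i:=\E[f\,|\,Y_T,\ \omega_{K\cup K'}\equiv i].
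\]
By monotonicity, $N^0\le\widetilde M^i\le N^1$. We use the decomposition
\begin{equation}\label{e.three}
\Inf(K)=M^1-M^0\le(M^1-N^1)_++(N^1-N^0)+(N^0-M^0)_+ .
\end{equation}

Given $Y_T$, we have an $R/2$-network in which the influence of $\La_{R/2}$ is at most $W$. So Lemma~\ref{l.pure} and (D) give the deterministic bound
\begin{equation}\label{e.middle}
N^1-N^0\le C\,\frac{\Delta(R)}{\Delta(r)}\,W .
\end{equation}

We estimate the first term of \eqref{e.three} under $\p^1$ to begin with. This is the FK measure on the graph with $K$ contracted. If $x$ is an endpoint of $e\in S$, then $\La_r(x)$ lies in $\La_R$ and is disjoint from $K$. So this graph is an $r$-network around $x$, and $\Inf(\La_r(x))\le W$. By \eqref{e.varinf} and \eqref{e.local},
\begin{equation}\label{e.under1}
\E^1\big[(M^1-N^1)_+^2\big]\le\E^1\big[(M^1-\widetilde M^1)^2\big]\le C\delta R^2\rho(r)^2W^2 .
\end{equation}

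It remains to replace $\p^1$ by $\p$. These measures are far from comparable near $K$, but the direction of their difference is favourable. Given $\cU$ and $Y_T$, the quantity $N^1$ is a constant, and $(M^1-N^1)_+^2$ is an increasing function of $\omega$. So monotonicity gives
\[
\E\big[(M^1-N^1)_+^2\,\big|\,\cU,Y_T\big]\le\E^1\big[(M^1-N^1)_+^2\,\big|\,\cU,Y_T\big].
\]
By (M), the law of $(\cU,Y_T)$ under $\p$ is at most $C$ times its law under $\p^1$. Hence the bound in \eqref{e.under1} on $(M^1-N^1)_+^2$ also holds under $\p$, with a larger constant.

The last term of \eqref{e.three} is treated in the same way, using $\p^0$ and the decreasing function $(N^0-M^0)_+^2$. Together with \eqref{e.middle}, this proves the lemma.
\end{proof}

\begin{proposition}\label{p.rho}
For every $\eps>0$ there are $c_\eps,C_\eps>0$ such that $\delta\max_{r\le h}r^{2+\eps}\Delta(r)^2\le c_\eps$ implies $\rho(h)^2\le C_\eps h^\eps\Delta(h)^2$.
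\end{proposition}

\begin{proof}
Choose an even $L\ge8L_0$ with $L^{\eps/2}\ge2C_1$. We show by induction that
\[
\rho(r)\le r^{\eps/2}\Delta(r)/\Delta(1)\qquad\text{for all }r=L^k\le h .
\]
This is clear for $r=1$. If it holds for $r$, then
\[
\sqrt\delta\,Lr\,\rho(r)\le L\sqrt{c_\eps}/\Delta(1)\le\Delta(Lr)/\Delta(r),
\]
where the last inequality follows from (D) when $c_\eps$ is small enough. Lemma~\ref{l.step} now gives $\rho(Lr)\le2C_1\rho(r)\Delta(Lr)/\Delta(r)$, which is the claim for $Lr$. For a general $h$, use the monotonicity of $\rho$ and (D).
\end{proof}

\subsection{Edges near the boundary}

Proposition~\ref{p.rho} says little about edges close to $\partial\La_n$. We will simply reveal all of them. For this we need that crossing probabilities are Lipschitz in the shape of the rectangle.

Let $Q(a,b)$ be the rectangle $[0,a]\times[0,b]$ with its left and right sides contracted to $\ts$ and $\tg$. Let $P(a,b)$ be the probability of $\ts\leftrightarrow\tg$. By RSW, $c\le P(a,b)\le1-c$ when $a$ and $b$ are comparable.

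\begin{lemma}\label{l.lip}
For $n\le a,b\le2n$, both $P(a,b+1)-P(a,b)$ and $P(a,b)-P(a+1,b)$ are at most $C/n$.
\end{lemma}

\begin{proof}
By planar duality, $1-P(a,b)=F(P(b+1,a-1))$, where $F(x)=qx/(1+(q-1)x)$. So it suffices to bound the first difference, for all $a,b\asymp n$.

Fix $a$, and consider three measures on $Q(a,j+1)$: the original one, the one with $\ts$ and $\tg$ identified, and the one with $\ts$, $\tg$ and the whole bottom side identified. Let $x_j\ge x_j'\ge x_j''$ be their respective probabilities that all edges outside $Q(a,j)$ are closed. Each of these is $q^{a-1}$ times the ratio of the partition functions at heights $j$ and $j+1$. Identifying $\ts$ with $\tg$ multiplies the partition function of $Q(a,j)$ by $(1+(q-1)P(a,j))/q$. Therefore
\begin{equation}\label{e.ratio}
\frac{1+(q-1)P(a,b+1)}{1+(q-1)P(a,b)}=\frac{x_b}{x_b'}\le\frac{x_b}{x_b''}.
\end{equation}

Closing the bottom row of edges shows that $x_j$ is non-increasing in $j$. Opening it shows that $x_j''$ is non-decreasing. So, with $m=\lfloor b/2\rfloor$,
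\[
\Big(\frac{x_b}{x_b''}\Big)^{b-m+1}\le\prod_{j=m}^b\frac{x_j}{x_j''}=\frac{\p[Z]}{\p''[Z]} .
\]
Here $\p$ and $\p''$ are the first and third measures on $Q(a,b+1)$, and $Z$ is the event that all edges outside $Q(a,m)$ are closed.

On the event that $Q(a,m)$ is crossed, condition on the lowest crossing and on the edges below it. The edges above it then have the law of $\p''$ conditioned on all edges on and below the crossing being open. Under this law, $Z$ has probability at most $\p''[Z]$. Hence $\p[Z]\,P(a,m)\le\p''[Z]$. Since $P(a,m)\ge c$, we get $x_b/x_b''\le1+C/n$. As $q>1$, the claim follows from \eqref{e.ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Delta}, part 1]
Write $f=\LR_n$. Let $K_1$ be the set of edges having an endpoint with $|x_2|>n-h$. Let $K_2$ be the set of edges both of whose endpoints have $|x_1|\ge n-h$. Let $S$ consist of the remaining edges. Consider the martingale
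\[
M_0=\E[f\,|\,Y_S],\qquad M_1=\E[f\,|\,Y_S,\omega_{K_1}],\qquad M_2=\E[f\,|\,Y_S,\omega_{K_1\cup K_2}].
\]
Then
\[
\Var(\E[f\,|\,Y])\le\Var(M_2)=\Var(M_0)+\E[(M_1-M_0)^2]+\E[(M_2-M_1)^2].
\]
Our graph is an $h$-network around an endpoint of each $e\in S$. So \eqref{e.varinf} for the sample $\cU\cap S$, \eqref{e.local} and Proposition~\ref{p.rho} give
\[
\Var(M_0)\le C_\eps\,\delta\, n^2h^\eps\Delta(h)^2 .
\]

Let $\underline M:=\E[f\,|\,Y_S,\ \omega_{K_1}\equiv0]$. It is at most both $M_0$ and $M_1$. It is also increasing in $\omega$, so its mean is at least its mean given $\omega_{K_1}\equiv0$, which is $P(2n,2n-2h)$. Thus, by Lemma~\ref{l.lip},
\[
\E[(M_1-M_0)^2]\le\E|M_1-M_0|=2\,\E[(M_0-M_1)_+]\le2\,\E[M_0-\underline M]\le Ch/n .
\]
Similarly, $\overline M:=\E[f\,|\,Y_S,\ \omega_{K_1\setminus K_2},\ \omega_{K_2}\equiv1]$ is at least both $M_1$ and $M_2$, and its mean is at most $P(2n-2h,2n)$. So $\E[(M_2-M_1)^2]\le Ch/n$ as well. Since $\Var(f)\ge c$, we are done.
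\end{proof}

\section{Sparse reconstruction and the failure of noise sensitivity}\label{s.lower}

For the lower bounds we count open edges. This is the test function of Li and Sokal \cite{LS}, and it plays the role that the magnetization has in \cite{GP2}.

\subsection{Covariances}

We need two more results from \cite[Sections 3 and 4]{DM}. A four-petal \emph{inner flower domain} on $\La_R$ is a simply connected domain containing $\La_R$ and bounded by four paths, the \emph{petals}. These are alternately primal and dual, and have their endpoints on $\partial\La_R$. \emph{Outer} flower domains are defined in the same way, but contain the complement of the box. A flower domain is \emph{well separated} if the four endpoints are at mutual distance at least a fixed multiple of $R$.

\begin{itemize}
\item[(F1)] There is an edge-by-edge exploration of $\La_{2R}\setminus\La_R$ that finds a \emph{double four-petal flower domain} with probability at least $c$, uniformly in the boundary condition on $\La_{4R}$. This means that what remains unexplored is a well-separated four-petal inner flower domain on $\La_R$ and a well-separated four-petal outer one on $\La_{2R}$, with corresponding primal petals joined by open paths and corresponding dual petals joined by dual-open paths.
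\item[(F2)] In a well-separated four-petal inner flower domain on $\La_R$, let $\phi^{\rm sep}$ be the measure with each primal petal wired separately, and $\phi^{\rm tog}$ the measure with the two wired together. Then $\phi^{\rm tog}[\omega_e]-\phi^{\rm sep}[\omega_e]\ge c\Delta(R)$ for an edge $e$ at the origin.
\end{itemize}

For $x\in\Z^2$, let $e_x$ be the edge from $x$ to $x+(1,0)$. The following estimates are proved in \cite{DM} for the whole-plane measure. For the first one, we follow their argument.

\begin{lemma}\label{l.cov}
For distinct $x,y\in\La_{n/2}$,
\[
\Cov(\LR_n,\omega_{e_x})\ge c\,\Delta(n),\qquad \Cov(\omega_{e_x},\omega_{e_y})\le C\,\Delta(\|x-y\|_\infty)^2 .
\]
\end{lemma}

\begin{proof}
Run the exploration of (F1) around $x$ with $R=\lfloor n/16\rfloor$. If it succeeds, reveal also the outer flower domain. By RSW in four disjoint corridors, with conditional probability at least $c$ the outer primal petals are joined to $\ts$ and $\tg$, and the outer dual petals are dual-connected to the top and the bottom.

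On this event, the conditional law in the inner domain is $\phi^{\rm sep}$, and $\LR_n$ is the indicator that its two primal petals are connected. The density of $\phi^{\rm tog}$ with respect to $\phi^{\rm sep}$ is proportional to $1+(q-1)\LR_n$. So, by (F2), the conditional covariance of $\LR_n$ and $\omega_{e_x}$ is at least $c\Delta(n)$. Off this event, it is non-negative by FKG.

At each step of an exploration, the conditional means of two increasing functions move in the same direction. Hence their covariance is at least the mean of their final conditional covariance. This proves the first bound.

For the second, we may assume that $R:=\lfloor\|x-y\|_\infty/4\rfloor\ge1$. Apply Lemma~\ref{l.pure} around $x$, with $r=1$ and $f=\omega_{e_y}$. The boxes $\La_R(x)$ and $\La_R(y)$ are disjoint, so $W\le\Delta(R)$. Thus the covariance is at most $C\Delta(R)^2$, and (D) finishes the proof.
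\end{proof}

For $1\le m\le n/2$, let $U_m:=\{e_x:x\in m\Z^2\cap\La_{n/2}\}$. For a set of edges $U$, let $X_U:=\sum_{e\in U}(\omega_e-\E\,\omega_e)$. Since $\Delta$ is non-increasing, $\sum_{j\le n/m}j\Delta(jm)^2\le Cm^{-2}\chi(n)$. So Lemma~\ref{l.cov} gives
\begin{equation}\label{e.X}
\Cov(\LR_n,X_{U_m})\ge c\,\frac{n^2}{m^2}\,\Delta(n),\qquad \Var(X_{U_m})\le C\,\frac{n^2}{m^2}\Big(1+\frac{\chi(n)}{m^2}\Big).
\end{equation}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t.Delta}, part 2]
The variable $X:=X_{\cB^\delta\cap U_1}$ is a function of the observations $Y$. By \eqref{e.X},
\[
\Cov(\LR_n,X)\ge c\,\delta n^2\Delta(n),\qquad \Var(X)\le\delta|U_1|+\delta^2\Var(X_{U_1})\le C\delta n^2\big(1+\delta\chi(n)\big).
\]
By Cauchy--Schwarz, $\Var(\E[\LR_n\,|\,Y])\ge\Cov(\LR_n,X)^2/\Var(X)$, which gives the claim.
\end{proof}

Applying Cauchy--Schwarz to $X_{U_m}$ instead shows that $\clue(\LR_n\,|\,U_m)$ satisfies the same lower bound, with $\delta=m^{-2}$.

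\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $q<2$, so that $\iota>1$. Fix $\eps<2\iota-2$. By \eqref{e.exponent}, $r^{2+\eps}\Delta(r)^2$ is bounded. So the hypothesis of part~1 of Theorem~\ref{t.Delta} holds for all $h$ once $\delta\le\delta_0$. Taking $h=\lfloor n^{1-2\gamma}\rfloor$ with $\gamma$ small makes both terms $o(n^{-\gamma})$.

Let $q=2$. The upper bound is Theorem~\ref{t.ising}. The lower bound follows from part~2 of Theorem~\ref{t.Delta}, since $\Delta(n)\asymp1/n$ and $\chi(n)\asymp\log n$.

Let $q>2$, so that $\iota<1$. By \eqref{e.exponent}, $\Delta(\ell)\le C(n/\ell)^{(1+\iota)/2}\Delta(n)$ for $\ell\le n$. Hence
\begin{equation}\label{e.chi}
\chi(n)\le Cn^2\Delta(n)^2,\qquad n^2\Delta(n)^2=n^{2-2\iota+o(1)} .
\end{equation}
The lower bound of Theorem~\ref{t.Delta} is therefore at least $c$ as soon as $\delta n^2\Delta(n)^2\ge1$. This gives the two reconstruction statements. If $\delta_n\le n^{-(2-2\iota)-\eps}$, apply part~1 of Theorem~\ref{t.Delta} with $\eps/2$ in place of $\eps$, and with $h=\lfloor n^{1-\gamma}\rfloor$ for a small $\gamma$. Its hypothesis holds for large $n$, and both terms tend to $0$.
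\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dyn}]
Let $P_t$ be the semigroup of the dynamics, and let $X:=X_{U_1}$ and $g:=\LR_n-\E[\LR_n]$. By reversibility, the covariance in question is $\|P_{t/2}\,g\|_2^2$. The Dirichlet form of $X$ is
\[
\mathcal E(X,X)=\sum_e\E\big[\Var(X\,|\,\omega_{E\setminus\{e\}})\big]\le Cn^2 .
\]
Since $(1-e^{-u})^2\le u$, the spectral theorem gives $\|X-P_{t/2}X\|_2^2\le Ctn^2$. So, by \eqref{e.X},
\[
\E[X\,P_{t/2}\,g]=\E[g\,P_{t/2}X]\ge c\,n^2\Delta(n)-Cn\sqrt t .
\]
If $t$ is at most a small constant times $n^2\Delta(n)^2$, the first term dominates. As $\Var(X)\le Cn^2\chi(n)$, Cauchy--Schwarz then gives
\[
\|P_{t/2}\,g\|_2^2\ge c\,n^2\Delta(n)^2/\chi(n).
\]
For $q>2$ we conclude by \eqref{e.chi}, and for $q=2$ by $\Delta(n)\asymp1/n$.
\end{proof}

\begin{rem}
Reconstruction is not an effect of the boundary conditions. For the crossing of $\La_n$ under the whole-plane measure, the first bound of Lemma~\ref{l.cov} is \cite[Theorem 1.6(i)]{DM}. The lower bounds on the clue then follow in the same way.
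\end{rem}

\section{Some open problems}\label{s.open}

For product measures, sensitivity to strong noise implies sensitivity to weak noise. We do not know this implication for FK percolation.

\begin{quest}\label{q.ns}
Let $1<q\le2$. Does $\mathsf c_n(\delta)\to0$ for every fixed $\delta<1$? Does $\LR_n$ decorrelate under heat-bath dynamics at every fixed time $t>0$?
\end{quest}

At $q=2$, Theorems~\ref{t.main} and~\ref{t.dyn} show that the decay, if there is any, is only logarithmic. For $q<2$, the missing ingredient seems to be a bound on influences that holds under every conditioning.

\begin{quest}
For $1<q<2$, is the sum in \eqref{e.level1} bounded uniformly over all weighted plane graphs?
\end{quest}

For $2<q\le4$ it is not: by Lemma~\ref{l.cov}, the sum for $\LR_n$ is at least $cn^2\Delta(n)^2$. Finally, one can ask for the full analogue of the percolation theorem of \cite{GP1}.

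\begin{quest}
For $1<q\le2$, does $\clue(\LR_n\,|\,U_n)\to0$ for every deterministic sequence of sets with $|U_n|=o(n^2)$?
\end{quest}

\begin{thebibliography}{DMT}

\bibitem[BKS]{BKS} I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90 (1999).

\bibitem[Ch]{Ch} D. Chelkak. Ising model and s-embeddings of planar graphs. arXiv:2006.14559.

\bibitem[CDH]{CDH} H.-B. Chen, H. Duminil-Copin, T. He, F. Jacopin, D. Krachun, I. Manolescu and J. Xia. Critical exponents for planar random-cluster model with cluster-weight $q=4$. arXiv:2605.30030.

\bibitem[CE]{CE} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS} (2022).

\bibitem[DGS]{DGS} Y. Deng, T. Garoni and A. Sokal. Critical speeding-up in the local dynamics of the random-cluster model. \emph{Phys. Rev. Lett.} 98 (2007).

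\bibitem[DGP]{DGP} H. Duminil-Copin, C. Garban and G. Pete. The near-critical planar FK-Ising model. \emph{Comm. Math. Phys.} 326 (2014).

\bibitem[DM]{DM} H. Duminil-Copin and I. Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10 (2022). arXiv:2011.15090.

\bibitem[DMT]{DMT} H. Duminil-Copin, I. Manolescu and V. Tassion. Planar random-cluster model: fractal properties of the critical phase. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem[DST]{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem[GP1]{GP1} P. Galicza and G. Pete. Sparse reconstruction in spin systems I: iid spins. arXiv:2010.10483.

\bibitem[GP2]{GP2} P. Galicza and G. Pete. Sparse reconstruction in spin systems II: Ising and other factor of IID measures. arXiv:2406.09232.

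\bibitem[GPS]{GPS} C. Garban, G. Pete and O. Schramm. The Fourier spectrum of critical percolation. \emph{Acta Math.} 205 (2010).

\bibitem[Gr]{Gr} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[Ha]{Ha} A. B. Harris. Effect of random defects on the critical behaviour of Ising models. \emph{J. Phys. C} 7 (1974).

\bibitem[HS]{HS} C. Hongler and S. Smirnov. The energy density in the planar Ising model. \emph{Acta Math.} 211 (2013).

\bibitem[LS]{LS} X.-J. Li and A. Sokal. Rigorous lower bound on the dynamic critical exponents of the Swendsen--Wang algorithm. \emph{Phys. Rev. Lett.} 63 (1989).

\bibitem[LWZ]{LWZ} H. Liu, B. Wu and Z. Zhuang. Mixing rate exponent of planar Fortuin--Kasteleyn percolation. arXiv:2502.09950.

\bibitem[MT]{MT} \emph{Mixing-rate and thermal exponents for planar random-cluster models}. Preprint, arXiv:2612.12312.

\bibitem[NJ]{NJ} A. Nahum and J. L. Jacobsen. Bayesian critical points in classical lattice models. arXiv:2504.01264.

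\bibitem[SS]{SS} O. Schramm and J. Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171 (2010).

\bibitem[Sm]{Sm} S. Smirnov. Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model. \emph{Ann. of Math.} 172 (2010).

\bibitem[TV]{TV} V. Tassion and H. Vanneuville. Noise sensitivity of crossings for high temperature Ising model. Preprint, 2025.

\end{thebibliography}

\end{document}
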